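\documentclass{amsart}
\usepackage{amsmath,amssymb,bm,hyperref}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\N}{\mathbb{N}}
\newcommand{\f}{{\bm{f}}}
\newcommand{\del}{\partial}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equivariant isomorphisms by a change of basis]
{Equivariant isomorphisms of Ext and Tor modules by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

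\begin{abstract}
Pollitz proved that the Ext and Tor modules of a pair $(M,N)$ over $Q/(\f)$,
together with their cohomology operators, do not change when the Koszul-regular
sequence $\f$ is modified by elements of $I\ann_Q(M)$, where $I$ is an ideal
that contains $\f$ and annihilates $M$ and $N$. We give a short proof. A change
of basis in a Koszul complex shows that one resolution of $M$ serves for both
sequences, and the two complexes to be compared are then equal.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a commutative ring, and let $M$ and $N$ be $Q$-modules annihilated by
a regular sequence $\f$. This note is about the following question: \emph{Which
changes to $\f$ leave $\Ext^*_{Q/(\f)}(M,N)$ and $\Tor_*^{Q/(\f)}(M,N)$
unaltered, and why?}

For a single element of a local ring the question comes from the theory of
support varieties; see \cite{VPD}, \cite{SV} and \cite{Jor}. Avramov and Iyengar
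\cite[2.1(2)]{AI} showed that if $(Q,\mathfrak n,k)$ is noetherian local and $N$
is a complex of $Q/I$-modules, then $\Tor_*^{Q/(f)}(k,N)$ depends only on the
class in $I/\mathfrak nI$ of the regular element $f\in I$. Pollitz
\cite[Theorem 5.7]{Pol} extended this to arbitrary rings, modules and
Koszul-regular sequences. He also showed that the isomorphisms are compatible
with the cohomology operators $\chi_1,\dots,\chi_n$ of Gulliksen \cite{Gul},
Eisenbud \cite{Eis}, and Avramov and Buchweitz \cite{AB}. His theorem is the case
$IM=0$ of the statement below, which is proved as Theorem \ref{main}.

\begin{Theorem}
Let $I$ be an ideal of a commutative ring $Q$ and let $M$ be a $Q$-module. Let
$\f=f_1,\dots,f_n$ and $\f'=f'_1,\dots,f'_n$ be Koszul-regular sequences in
$I\cap\ann_Q(M)$ with $f_i-f_i'\in I\ann_Q(M)$ for all $i$. For every complex
$N$ of $Q/I$-modules there are isomorphisms of graded
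$(Q/I)[\chi_1,\dots,\chi_n]$-modules:
\begin{enumerate}
\item $\Ext^*_{Q/(\f)}(M,N)\cong\Ext^*_{Q/(\f')}(M,N)$,
\item $\Tor_*^{Q/(\f)}(M,N)\cong\Tor_*^{Q/(\f')}(M,N)$.
\end{enumerate}
\end{Theorem}

Our contribution is the proof. The argument in \cite{Pol}, which is the only
earlier one known to us in this generality, resolves $M$ over a DG algebra with
independent variables $\xi_i$ and $\xi_i'$ bounding $f_i$ and $f_i'$. It then
builds by induction an infinite system of higher homotopies between the actions
of these variables, sums the system to a chain map, and proves by a filtration
argument that this map is bijective. Avramov and Iyengar build their
isomorphism from divided powers in a resolution of $k$.

None of this is needed if the $\xi_i'$ are not made independent. Write
$f_i-f_i'=\sum_jx_{ij}g_j$ with $x_{ij}\in I$ and $g_j\in\ann_Q(M)$. In the Koszul
complex on $\f,\bm g$, with variables $\xi_i,\zeta_j$, \emph{define}
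\[
\xi_i':=\xi_i-\sum_jx_{ij}\zeta_j .
\]
This is a change of basis which exhibits the same DG algebra as the Koszul
complex on $\f',\bm g$, and it is the identity modulo $I$. So a single
resolution of $M$ works for both sequences, and the comparison map is the
identity.

The ingredients come from earlier work. The variables $\zeta_j$ and the difference
$\xi_i-\xi_i'-\sum_jx_{ij}\zeta_j$ appear in \cite[5.5, 5.6]{Pol}, following a
similar computation in \cite[\S2]{AI}. There the difference is shown to be
trivial up to homotopy. The new point is that it can be set equal to zero
without losing freeness over either Koszul complex.

For completeness, Theorem \ref{split} recovers the other theorem of \cite{Pol},
which computes Ext and Tor over $Q/(\f)$ when $\f$ itself lies in $I\ann_Q(M)$.

Section \ref{prelim} lists the three standard facts about semifree modules that
we use without proof. Section \ref{univ} recalls the universal resolutions of
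\cite{AB}, through which the cohomology operators are defined, and includes a
proof that they are resolutions. Section \ref{equiv} contains the proofs of the
theorems. No result of \cite{Pol} or \cite{AI} is used.

\section{Homological Preliminaries}\label{prelim}

Throughout, $Q$ is a commutative ring. DG $Q$-algebras are nonnegatively graded
and graded-commutative, with elements of odd degree squaring to zero. We write
$X^\natural$ for the graded object underlying $X$.

\begin{chunk}\label{semifree}
Let $A$ be a DG $Q$-algebra. We call a DG $A$-module $F$ \emph{semifree} if
$F_i=0$ for $i<0$ and $F^\natural$ is a free graded $A^\natural$-module. Let $M$
be a DG $A$-module concentrated in degree zero. A \emph{semifree resolution} of
$M$ is a surjective quasi-isomorphism $F\to M$ of DG $A$-modules with $F$
semifree. The following facts are standard; see \cite[\S1.3, \S2.2]{IFR}.
\begin{enumerate}
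\item $M$ has a semifree resolution.
\item If $F$ is semifree, every morphism $F\to M$ lifts through every surjective
quasi-isomorphism $G\to M$ of DG $A$-modules.
\item If $F$ is semifree, then $-\otimes_AF$ preserves quasi-isomorphisms.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{koszul}
The \emph{Koszul complex} on a list $\f=f_1,\dots,f_n$ in $Q$ is the DG algebra
\[
E=Q\langle\xi_1,\dots,\xi_n\mid\del\xi_i=f_i\rangle,
\]
where $E^\natural$ is the exterior algebra on a free $Q$-module with basis
$\xi_1,\dots,\xi_n$ in degree one. A $Q$-module $M$ with $\f M=0$ is always viewed
as a DG $E$-module on which $E_{>0}$ acts as zero. The list $\f$ is
\emph{Koszul-regular} if $E\to Q/(\f)$ is a quasi-isomorphism. Every $Q$-regular
sequence is Koszul-regular.
\end{chunk}

\section{Universal Resolutions}\label{univ}

This section concerns one Koszul-regular sequence $\f=f_1,\dots,f_n$, and its
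content is due to Avramov and Buchweitz \cite[2.4, 3.1]{AB}. Let $E$ be the Koszul
complex on $\f$, set $\Qb:=Q/(\f)$, and let $M$ be a $\Qb$-module.

\begin{chunk}\label{defU}
Set $\cS:=\Qb[\chi_1,\dots,\chi_n]$, with each $\chi_i$ in homological degree
$-2$. Let $\Gamma$ be its graded $\Qb$-dual, with basis $\{y^{(H)}\}_{H\in\N^n}$
dual to the monomials. Thus $y^{(H)}$ has degree $2|H|$, where
$|H|=h_1+\dots+h_n$. The variable $\chi_i$ acts on $y^{(H)}$ by lowering $h_i$ by
one, and as zero if $h_i=0$.

For a DG $E$-module $F$, let $\lambda_i$ be left multiplication by $\xi_i$ on $F$,
and set
\[
U_E(F):=\Bigl(\Gamma\otimes_QF,\ \ 1\otimes\del^F+\sum_{i=1}^n\chi_i\otimes\lambda_i\Bigr).
\]
The differential is $\cS$-linear. It squares to zero because
$\del^F\lambda_i+\lambda_i\del^F=f_i$ annihilates $\Gamma$, while the $\lambda_i$
anticommute and square to zero.
\end{chunk}

\begin{proposition}\label{resolution}
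If $\epsilon\colon F\to M$ is a semifree resolution over $E$, then $U_E(F)$ is a free
resolution of $M$ over $\Qb$. The augmentation sends $y^{(0)}\otimes v$ to
$\epsilon(v)$ and sends $y^{(H)}\otimes v$ to zero for $H\ne0$.
\end{proposition}

\begin{proof}
As $F^\natural$ is $Q$-free, $U_E(F)$ is a nonnegatively graded complex of free
$\Qb$-modules. The augmentation factors as
\[
U_E(F)\cong U_E(E)\otimes_EF\xrightarrow{\ \pi\otimes F\ }\Qb\otimes_EF
\xrightarrow{\ \bar\epsilon\ }M,
\]
where $\pi\colon U_E(E)\to\Qb$ is the projection to degree zero, a morphism of
right DG $E$-modules. By \ref{semifree}(3), $F\to\Qb\otimes_EF$ is a
quasi-isomorphism. Its composite with $\bar\epsilon$ is $\epsilon$, so
$\bar\epsilon$ is a quasi-isomorphism.

The complex $U_E(E)$ is the tensor product over $\Qb$ of $n$ copies of
\[
\cdots\xrightarrow{\ 0\ }\Qb\xrightarrow{\ 1\ }\Qb\xrightarrow{\ 0\ }\Qb
\xrightarrow{\ 1\ }\Qb\xrightarrow{\ 0\ }\Qb\longrightarrow0,
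\]
the $i$th copy having basis $y_i^{(h)}$ in degree $2h$ and $y_i^{(h)}\xi_i$ in
degree $2h+1$. For each copy the projection to degree zero is a homotopy
equivalence. Hence so is $\pi$, and $\pi\otimes F$ is a quasi-isomorphism by
\ref{semifree}(3).
\end{proof}

\begin{chunk}\label{operators}
For every complex $N$ of $\Qb$-modules, the action of $\cS$ on $U_E(F)$ makes
\[
\Ext^*_{\Qb}(M,N)=\HH(\Hom_{\Qb}(U_E(F),N))\quad\text{and}\quad
\Tor_*^{\Qb}(M,N)=\HH(U_E(F)\otimes_{\Qb}N)
\]
into graded $\cS$-modules. This defines the \emph{cohomology operators}, exactly as
in \cite[3.4]{Pol}. They do not depend on $F$. Indeed, given a second semifree
resolution $\tilde F$, \ref{semifree}(2) provides a morphism $\alpha\colon F\to\tilde F$
over $M$, and $1\otimes\alpha\colon U_E(F)\to U_E(\tilde F)$ is an $\cS$-linear
comparison map of free resolutions.
\end{chunk}

\section{Equivariant Isomorphisms}\label{equiv}

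\begin{notation}\label{notation}
Fix an ideal $I$ of $Q$, a $Q$-module $M$, and a complex $N$ of modules over
$R:=Q/I$. Set $\cP:=R[\chi_1,\dots,\chi_n]$ and let $\cD$ be its graded $R$-dual.

Let $\f$ be a Koszul-regular sequence of length $n$ in $I\cap\ann_Q(M)$, with
Koszul complex $E$. For a DG $E$-module $F$ set
\begin{equation}\label{V}
V_E(F):=R\otimes_{Q/(\f)}U_E(F)
=\Bigl(\cD\otimes_QF,\ \ 1\otimes\del^F+\sum_{i=1}^n\chi_i\otimes\lambda_i\Bigr).
\end{equation}
If $F$ is any semifree resolution of $M$ over $E$, then \ref{operators} and
adjunction give isomorphisms of graded $\cP$-modules, natural in $N$:
\begin{equation}\label{compute}
\begin{aligned}
\Ext^*_{Q/(\f)}(M,N)&\cong\HH(\Hom_R(V_E(F),N)),\\
\Tor_*^{Q/(\f)}(M,N)&\cong\HH(V_E(F)\otimes_RN).
\end{aligned}
\end{equation}
We use the same names $\chi_i$ for the operators of a second such sequence $\f'$.
In the language of \cite{Pol}, where these are called $\chi_i'$, a $\cP$-linear map
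is one that is equivariant for $\chi_i\mapsto\chi_i'$.
\end{notation}

\begin{theorem}\label{main}
Let $\f$ and $\f'$ be Koszul-regular sequences of length $n$ in $I\cap\ann_Q(M)$.
If $f_i-f_i'\in I\ann_Q(M)$ for all $i$, then there are isomorphisms of graded
$\cP$-modules, natural in $N$:
\begin{enumerate}
\item $\Ext^*_{Q/(\f)}(M,N)\cong\Ext^*_{Q/(\f')}(M,N)$,
\item $\Tor_*^{Q/(\f)}(M,N)\cong\Tor_*^{Q/(\f')}(M,N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $f_i-f_i'=\sum_{j=1}^mx_{ij}g_j$ with $x_{ij}\in I$ and $g_j\in\ann_Q(M)$. Set
\[
B:=Q\langle\xi_1,\dots,\xi_n,\zeta_1,\dots,\zeta_m\mid
\del\xi_i=f_i,\ \del\zeta_j=g_j\rangle,
\qquad
\xi_i':=\xi_i-\sum_{j=1}^mx_{ij}\zeta_j .
\]
Then $\del\xi_i'=f_i'$, and $\xi_1',\dots,\xi_n',\zeta_1,\dots,\zeta_m$ is again a
basis of $B_1$. So the subalgebras $E$ and $E'$ of $B$ generated by the $\xi_i$ and
by the $\xi'_i$ are the Koszul complexes on $\f$ and on $\f'$. Moreover,
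$B^\natural$ is free over each of them, with basis the squarefree monomials in the
$\zeta_j$.

The $f_i$ and $g_j$ annihilate $M$, so $M$ is a DG $B$-module with $B_{>0}M=0$.
Choose a semifree resolution $F\to M$ over $B$. By the freeness just noted, it is a
semifree resolution over both $E$ and $E'$.

Let $\lambda_i$ and $\lambda_i'$ be multiplication by $\xi_i$ and $\xi_i'$ on $F$.
The image of $\lambda_i-\lambda_i'$ lies in $IF$, and $I\cD=0$, so
$\chi_i\otimes\lambda_i=\chi_i\otimes\lambda_i'$ on $\cD\otimes_QF$. By \eqref{V}
there is thus an equality of DG $\cP$-modules
\[
V_E(F)=V_{E'}(F).
\]
Both assertions now follow from \eqref{compute}.
\end{proof}

In particular, when $Q$ is local the two sides have the same minimal number of
generators in each degree. This is the equality of Bass series and of Poincar\'e
series in \cite[Corollary 5.9]{Pol}.

\begin{remark}
If the operators are ignored, universal resolutions can be skipped as well. By
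\ref{semifree}(3), $Q/(\f)\otimes_EF$ and $Q/(\f')\otimes_{E'}F$ are free
resolutions of $M$ over $Q/(\f)$ and $Q/(\f')$. Their reductions modulo $I$ are
\[
F\big/\bigl(IF+\textstyle\sum_i\xi_iF\bigr)\quad\text{and}\quad
F\big/\bigl(IF+\textstyle\sum_i\xi_i'F\bigr),
\]
and these are the same complex.
\end{remark}

We end with \cite[Theorem 5.10]{Pol}. The device of bounding $f_i$ by an element
with coefficients in $I$ is the one used in the proof of \cite[2.1(3)]{AI}. That
result goes back to Shamash \cite{Sha}; see also \cite[\S3.3]{IFR}.

\begin{theorem}\label{split}
If $\f$ is a Koszul-regular sequence of length $n$ in $I\ann_Q(M)$, then there are
isomorphisms of graded $\cP$-modules:
\begin{enumerate}
\item $\Ext^*_{Q/(\f)}(M,N)\cong\Hom_R(\cD,\Ext_Q^*(M,N))$,
\item $\Tor_*^{Q/(\f)}(M,N)\cong\cD\otimes_R\Tor^Q_*(M,N)$.
\end{enumerate}
If $\HH_i(N)=0$ for $i\gg0$, for instance if $N$ is a module, then the right side
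of \textup{(1)} is isomorphic to $\cP\otimes_R\Ext_Q^*(M,N)$.
\end{theorem}

\begin{proof}
Write $f_i=\sum_jx_{ij}g_j$ with $x_{ij}\in I$ and $g_j\in\ann_Q(M)$. Let $G\to M$
be a semifree resolution over $K:=Q\langle\zeta_1,\dots,\zeta_m\mid\del\zeta_j=g_j\rangle$.
It is in particular a free resolution over $Q$. The morphism $E\to K$ given by
$\xi_i\mapsto\sum_jx_{ij}\zeta_j$ makes $G$ a DG $E$-module with
$\xi_iG\subseteq IG$. Hence $V_E(G)=\cD\otimes_QG$, with differential $1\otimes\del^G$.

Let $F\to M$ be a semifree resolution over $E$, and use \ref{semifree}(2) to lift it
to a morphism $\alpha\colon F\to G$ of DG $E$-modules. Over $Q$, the map $\alpha$ is
a homotopy equivalence. The $\cP$-linear map $1\otimes\alpha\colon V_E(F)\to V_E(G)$
preserves the filtrations by the subcomplexes where $|H|\le p$. These are finite in
each degree, and on the subquotients the map is $\cD_{2p}\otimes_Q\alpha$. So
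$1\otimes\alpha$ is a quasi-isomorphism of nonnegatively graded complexes of free
$R$-modules, and therefore a homotopy equivalence over $R$.

Thus $V_E(F)$ may be replaced by $\cD\otimes_QG$ in \eqref{compute}, and the Ext and
Tor modules are the homologies of
\[
\Hom_R(\cD,\Hom_Q(G,N))\quad\text{and}\quad\cD\otimes_R(G\otimes_QN).
\]
Since $\cD$ is $R$-free with zero differential, (1) and (2) follow. The degree $d$
part of the right side of (1) is $\prod_{H\in\N^n}\Ext_Q^{d-2|H|}(M,N)$. If
$\HH_i(N)=0$ for $i\gg0$, this product has finitely many nonzero factors, so the
natural map from $\cP\otimes_R\Ext_Q^*(M,N)$ is bijective.
\end{proof}

\begin{remark}
The tensor product form of (1), which is the one stated in \cite{Pol}, does need a
bound on $N$. Take $k$ a finite field, $Q=k[t]$, $I=(t)$, $f=t^2$, $M=k$ and
$N=\bigoplus_{j\ge0}\Sigma^{2j}k$. Then $\Ext^i_Q(k,N)$ is $k$ for $i\le1$ and zero
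otherwise. So $\cP\otimes_k\Ext^*_Q(k,N)$ is countable, whereas
$\Ext^0_{Q/(f)}(k,N)\cong\prod_{j\ge0}k$ is not. Theorem \ref{main} needs no such
bound.
\end{remark}

\end{document}
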